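# A sharp smoothness threshold for jamming universality in multilayer networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilayer networks at their limit of capacity were predicted to share the critical exponents of jammed hard spheres, because their multidimensional Parisi equations become one-dimensional near the boundary of the allowed region. We study these equations for two-layer networks with any number $K\ge2$ of hidden units and activation $|h|^p$ or $\mathrm{ReLU}^p$, with $p>1$. We prove the dimensional reduction and show that it does not imply universality. An exact sum rule excludes the hard-sphere solution whenever $1<p<p_*$, where $p_*=2/\kappa=1+\gamma=1.41269\ldots$ is fixed by the hard-sphere exponents themselves. For the even activation, jamming in this window is hypostatic and non-critical. The obstruction disappears for every $p>p_*$. For $p\ge2$ and a large output threshold, the hard-sphere exponents are forced. These are theorems about the replica equations, for continuous solutions with a power-law endpoint.

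---

A system of continuous variables subject to many inequalities jams when its set of solutions shrinks to a point. Hard spheres in high dimension and the non-convex perceptron are then *isostatic*: they have as many saturated constraints, or contacts, as variables. Small gaps and forces have densities $\Delta^{-\gamma}$ and $f^{\theta}$, and the cage size scales with pressure with an exponent $\kappa$. Full replica symmetry breaking (fRSB) gives $\gamma\simeq0.41269$, $\theta\simeq0.42311$ and $\kappa\simeq1.41574$ in both problems [1–3].

The theory with one field per constraint is now well developed. Parisi and Zamponi [4] derived from the scaling equations the relation $\gamma=1/(2+\theta)$, which Wyart had obtained from mechanical stability [5]. A recent preprint [6] proves the power laws for the perceptron at margin $-1$, starting from the microscopic model, and certifies the exponents.

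Less is known when a constraint depends on several fields. Franz, Hwang and Urbani [7] argued that the $K$-dimensional Parisi equations of two-layer networks are singular only along the normal to the boundary of the allowed region. They concluded that fRSB jamming stays in the hard-sphere class for general activations. Their argument assumes regular behavior along the boundary and dismisses its singular points because they occupy little volume. The same exponents appear for cost functions with kinks [8], while non-spherical particles [9] and deep networks [10] can jam hypostatically because of the curvature of their constraints.

In this paper we prove the reduction for convex allowed regions with a continuous normal, and we find where the conclusion of [7] fails. Patterns can become pinned at a weak singularity of the activation. This destroys the hard-sphere solution even though the boundary has no corner, and it happens below a sharp degree of smoothness. To our knowledge this threshold is new. Complete proofs are in the Supplementary Material (SM).

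***Definition.*** The network has $N$ inputs and $K\ge2$ hidden units, with disjoint receptive fields and weight vectors of unit norm. Each of $\alpha N$ Gaussian patterns produces fields $h=(h^1,\dots,h^K)$. As in the ReLU machine of [7], all patterns belong to one class. We require the output to stay below a threshold $r>0$:

$$\Delta(h)=r-G(h)\ge0,\qquad G(h)=\sum_{i=1}^K\varphi(h^i),\qquad \varphi(h)=\begin{cases}|h|^p&\textbf{even}\\ \max(h,0)^p&\textbf{rectified,}\end{cases}\tag{1}$$

with $p>1$. The allowed region $\mathcal R=\{\Delta\ge0\}$ is convex and has a $C^1$ boundary. The learning problem is non-convex because the weights are normalized.

***Analytical approach.*** We start from the jamming limit of the replica equations of [3,7], in which all hidden units share one order parameter. The rescaled Parisi function $x(q)\ge0$ is nondecreasing and integrable on $[0,1)$. Set

$$\tau=1-q,\qquad \lambda(q)=\chi+\int_q^1x,\qquad \chi\ge0 .$$

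Let $d(h)$ be the distance to $\mathcal R$, and let $u$ be $-\lambda$ times the function called $f(q,h)$ in [7]. Then

$$\partial_\tau u=\tfrac12\nabla^2u+\frac{x}{\lambda}\Big(u-\tfrac12|\nabla u|^2\Big),\qquad u\big|_{\tau=0}=\tfrac12d^2.\tag{2}$$

The distribution $P(q,h)$ of [7] is the law of the diffusion

$$dh_q=-xF_q\,dq+dB_q,\qquad h_0=0,\qquad F_q=\nabla u(q,h_q)/\lambda,\tag{3}$$

where $B$ is a $K$-dimensional Brownian motion. We call $(x,\chi)$ a *solution* if

$$\Phi(q):=\alpha\,\mathbb E|F_q|^2-\int_0^q\lambda^{-2}=0\quad\text{on the support of }dx.\tag{4}$$

Put $Y_q=h_q-\lambda F_q$. As $q\to1$, the pair $(Y_q,F_q)$ converges to $(Y,F)$, with $F=f\nabla G(Y)$. Here $Y$ is the field of a typical pattern at jamming, $\Delta=\Delta(Y)$ is its gap and $f\ge0$ is its force. The number of contacts per weight is $z=\alpha\,\mathbb P(f>0)$.

We use two hypotheses, both of which are also made in [7].

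- **(A)** The support of $dx$ contains an interval $[q_0,1)$.
- **(B)** $\tau x/\lambda\to c\in[0,\tfrac12)$ as $q\to1$. In the usual notation, $c=1-1/\kappa$.

If $\chi>0$, then (B) holds automatically with $c=0$. We make no scaling or factorization assumption on $u$ or $P$.

Write $\epsilon=\frac12-c$. The one-dimensional scaling function $M$ solves

$$\tfrac12M''+bM'=\epsilon M,\qquad b(t)=\tfrac t2+cM(t),\tag{5}$$

with $M\sim-t$ at $-\infty$ and $M\to0$ at $+\infty$ (SM Sec. 2). Let $\mu(c)$ be the lowest eigenvalue of $\mathcal H=-\frac12\partial_t^2+\frac12(b^2+b')$. The hard-sphere solution is the root $c_*$ of $\mu(c)=c$ [1,4]. We take one fact from the computer-assisted certificate of [6]: there is a root with $0.2936533<c_*<0.2936535$. There is no other root (SM Sec. 7). With $\gamma_*=1-2c_*$, define

$$p_*=2-2c_*=1+\gamma_*,\qquad 1.4126930<p_*<1.4126934 .$$

**Theorem 1 (dimensional reduction).** *For every profile satisfying (B), as $s\to0$,*

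$$\mathbb P(0<\Delta\le s)=s^{1-\gamma+o(1)},\qquad \mathbb P(0<f\le s)=s^{1+\theta+o(1)},$$

$$1-\gamma=2\mu(c),\qquad 1+\theta=\mu(c)/\epsilon.\tag{6}$$

Since $(1-\gamma)/(1+\theta)=1-2c$, the pair $(\gamma,\theta)$ is that of hard spheres only if $c=c_*$. The reduction does not determine $c$. That depends also on the force-weighted curvature

$$\mathcal K=\mathbb E\big[f\,\mathrm{Tr}\,\Pi\,\mathrm{Hess}\,G(Y)\big].\tag{7}$$

Here $\Pi$ projects on the tangent plane at $Y$, and the expectation is restricted to contacts with no vanishing coordinate.

**Theorem 2 (threshold).** *For every profile satisfying (B) with $c=c_*$, we have $\mathcal K=\infty$ if $1<p<p_*$, and $\mathcal K<\infty$ if $p>p_*$.*

**Theorem 3 (solutions).** *Every solution satisfying (A) and (B) has $c\le c_*$. If $\chi=0$, then $\mathcal K\le pr\,\mathbb Ef<\infty$. If $\chi>0$, then $z<1$ and $\gamma=\theta=0$. Moreover:*

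1. *If $1<p<p_*$, then $c\neq c_*$, for both activations and all $K,r,\alpha$. For the even activation, $\chi>0$ throughout this window. For the rectified activation, $\chi>0$ if $p<1+\gamma_*/(1+\gamma_*)=1.292\ldots$*
2. *If $c>\max(0,1-p/2)$, which holds in particular when $c=c_*$ and $p>p_*$, then $z=1$. If in addition $\mathcal K<pr\,\mathbb Ef$, then $c=c_*$.*
3. *If $p\ge2$ and $r^{2/p}>K(p-1)$, then $c=c_*$ and $z=1$.*

The link between these statements is an exact identity. Let $Y'$ be the field in a second replica at overlap $q$, obtained by continuing (3) independently after time $q$. Put

$$\mathcal B=G(Y')-G(Y)-\nabla G(Y)\cdot(Y'-Y)\ge0 .$$

Then for $q\ge q_0$,

$$\underbrace{\mathbb E[f\,\Delta(Y')]}_{W(\tau)}+\underbrace{\mathbb E[f\,\mathcal B]}_{Q(\tau)}=pr\,\mathbb E[f]\;\tau.\tag{8}$$

The term $W$ comes from contacts that open between the two replicas and scales as $\tau^{1-c+\mu(c)}$. The term $Q$ comes from contacts that slide along the boundary, and it is asymptotically at least $\mathcal K\tau$ when $\chi=0$. Both terms are nonnegative, so neither can be of larger order than $\tau$.

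The value of $p_*$ has a heuristic explanation in the spirit of the Harris criterion [11]. Between two replicas, a field fluctuates by $\tau^{1/2}$ and a force by $\tau^{1/2}/\lambda\sim\tau^{\gamma_*/2}$. Near $h^i=0$, such a change of field produces a force $\tau^{(p-1)/2}$. This exceeds the force fluctuation when $p<1+\gamma_*$, and the pattern is then pinned. The SM turns this comparison into a proof and shows that enough patterns are pinned to make $\mathcal K$ diverge.

***Conclusions.*** Dimensional reduction holds for all the networks (1), but hard-sphere universality also requires a sufficiently smooth activation. For example, $\mathrm{ReLU}^{4/3}$ cannot have the hard-sphere solution, whereas $\mathrm{ReLU}^{3/2}$ meets no obstruction from its singularity.

The results have the following limits.

- We do not derive the replica equations from the finite system, and we do not prove that solutions satisfying (A) and (B) exist. For the perceptron, the power-law endpoint is proved in [6].
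- For $p_*<p<2$ we show that the obstruction is absent. We do not show that the hard-sphere solution is the one selected.
- The cases $p=1$ and $p=p_*$, and non-convex allowed regions, are not settled here.

---

# Supplementary Material

## 1. Basic formalism

We write $\mathbb E_q$ and $\mathbb P_q$ for conditioning on the path up to time $q$, and $DY=Y-Y_q$, $DF=F-F_q$, $DB=B_1-B_q$. The projection on $\mathcal R$ is $\pi$. The signed distance to $\partial\mathcal R$, positive inside, is $\delta(h)$. Constants $C$ do not depend on $q$.

By (B), $\lambda$ is regularly varying in $\tau$ with index $c$. The theorems of Karamata and Potter [12] give

$$\lambda=\tau^{c+o(1)},\qquad \int_q^1\lambda^{-j}\le C\tau/\lambda^{j}\quad(j=1,2).$$

They also show that $\ell(\sigma)=\lambda(1-\sigma\tau)/\lambda(q)$ tends to $\sigma^c$ for $0<\sigma\le1$. For any $\eta>0$ and small $\tau$, we have $\frac12\sigma^{c+\eta}\le\ell\le1$.

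The gradient $\nabla G$ is bounded and uniformly continuous within unit distance of $\mathcal R$. It is bounded away from zero where $G\ge r/2$. Hence $\Delta\le C\delta$ on $\mathcal R$, and $\delta\le C\Delta$ where $0\le\Delta\le r/2$. Also, uniformly over boundary points $\bar Y$ with inward normal $e$,

$$\delta(\bar Y+v)=e\cdot v+o(|v|).\tag{S1}$$

The next lemma holds for any closed convex region. It uses the control representation of [13]. Related martingale formulations appear in [14] and, for the perceptron, in [6].

**Lemma 1.** *Equation (2) has a unique solution with bounded Hessian and $u-d^2/2=O(\tau)$. Its Hessian $H$ satisfies $0\le H\le I$, and*

$$dY_q=(I-H)\,dB,\qquad \lambda\,dF_q=H\,dB,\tag{S2}$$

$$|Y_q-\pi(h_q)|=\big|\lambda F_q-\big(h_q-\pi(h_q)\big)\big|\le C\sqrt\tau,\tag{S3}$$

$$\sup_{q'\ge q}\big(|Y_{q'}-Y_q|+\lambda(q)|F_{q'}-F_q|\big)\le\sqrt\tau\,\zeta,\tag{S4}$$

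*where $\zeta\ge1$ and $\mathbb P_q(\zeta>s)\le Ce^{-s^2/C}$. Finally, $Y\in\mathcal R$, and $F$ lies in the outward normal cone at $Y$.*

*Proof.* First impose the condition $u=d^2/2$ at $\tau=\eta>0$, and write $\lambda_\eta=\lambda(1-\eta)$. The solution is smooth in $h$ for $\tau>\eta$, and

$$\frac u\lambda=\inf_v\mathbb E\Big[\frac12\int x|v|^2+\frac1{2\lambda_\eta}\,d^2\Big(h-\int xv+\int dB\Big)\Big],$$

where the integrals run over $[q,1-\eta]$ and $v$ is adapted.

The expression is jointly convex in $(h,v)$, so $H\ge0$. Shifting $h$ by $\pm a$ and $v$ by $\pm a/\lambda(q)$ bounds the second difference of $u$ by $|a|^2$, so $H\le I$. The function $d^2/2$ annihilates the last term of (2), and its Laplacian lies in $[0,K]$. The comparison principle therefore gives

$$0\le u-\tfrac12d^2\le\frac K2\,\lambda\int_q^1\lambda^{-1}\le C\tau .$$

For two solutions, $(u-\tilde u)/\lambda$ is bounded and solves a linear parabolic equation with no zeroth-order term. Its sup norm is thus nonincreasing in $\tau$. At $\tau=\eta$ this norm is $O(\eta/\lambda_\eta)$, which tends to zero. This proves both convergence as $\eta\to0$ and uniqueness. Interior parabolic estimates preserve smoothness in $h$.

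Differentiating (2) and applying Itô's formula gives (S2). The function $w=u-d^2/2$ is nonnegative and has a 1-Lipschitz gradient, so $|\nabla w|^2\le2w$. This is (S3). By (S2), each component of $Y$ and of $\lambda(q)F$ has quadratic variation at most $C\tau$ after time $q$. This gives convergence and (S4).

Lastly, $(h_q-\pi(h_q))/\lambda$ lies in the normal cone at $\pi(h_q)$. By (S3) these two vectors tend to $F$ and $Y$, and the graph of the normal cone is closed. ∎

For the regions (1), it follows that $F=f\nabla G(Y)$, $f\Delta=0$ and $f\asymp|F|$. In particular $f$ has Gaussian tails.

For $0<q<1$ the field $h_q$ has a positive density. Let $\bar Y\in\partial\mathcal R$. If $h_q$ is within $\sqrt\tau$ of $\bar Y+\lambda\nabla G(\bar Y)$, then (S3) gives

$$(Y_q,F_q)=(\bar Y,\nabla G(\bar Y))+O(\sqrt\tau/\lambda).\tag{S5}$$

By (S4), every neighborhood of $(\bar Y,\nabla G(\bar Y))$ then has positive probability for $(Y,F)$.

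## 2. Scaling solutions near the SAT/UNSAT transition

### Scalar problems

Apply Lemma 1 in one dimension, with remaining time $\sigma\in(0,1]$, profile $\sigma^c$, and region $[0,\infty)$ or $\{0\}$. Starting from a field $t$ at $\sigma=1$, we obtain martingales $\hat y_\sigma,\hat g_\sigma$ with

$$\hat y_1+\hat g_1=t,\qquad d\hat y+\sigma^c\,d\hat g=d\hat B.$$

Their terminal values, at $\sigma=0$, lie on the monotone graph

$$\Gamma_+=\{y\ge0,\ g\le0,\ yg=0\}\qquad\text{or}\qquad\Gamma_0=\{y=0\}.$$

By uniqueness, $u=\sigma U(h/\sqrt\sigma)$. In the time $-\ln\sigma$, the variable $\hat t=(\hat y_\sigma+\sigma^c\hat g_\sigma)/\sqrt\sigma$ is a diffusion with generator

$$\mathcal L=\tfrac12\partial_t^2+b\,\partial_t,\qquad b=t/2-cU',\qquad \epsilon\le b'\le\tfrac12 .$$

Let $V'=b$. Then $e^V(-\mathcal L)e^{-V}=\mathcal H$.

For $\Gamma_0$ we have $b=\epsilon t$, and the lowest eigenvalue is $\epsilon$.

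For $\Gamma_+$, the function $M=-U'$ solves (5), and the lowest eigenvalue is $\mu(c)$. This is the function used in [6]. Indeed, the solution given there obeys $-1\le M'\le0$ and $M=\max(-t,0)+O(1/(1+|t|))$. Hence $U=-(M'+tM+cM^2)/(2-2c)$ belongs to the uniqueness class of Lemma 1.

Since $\mathcal H=\frac12(-\partial+b)(\partial+b)+b'$, testing with $e^{-V}$ for the upper bound gives

$$\epsilon\le\mu(c)\le\tfrac12,\qquad \mu(0)=\tfrac12 .\tag{S6}$$

The scalar Hessian $H=-M'$ is not constant, lies in $[0,1]$, and solves

$$\tfrac12H''+bH'+cH(1-H)=0.\tag{S7}$$

Hence $0<H<1$. The mean terminal values of $-\hat g$ and $\hat y$ are $M(t)$ and $t+M(t)$. They are nonnegative and strictly monotone, so they are strictly positive. The second moments are bounded for bounded $t$. Consequently, for $|t|\le L$, each of $-\hat g$ and $\hat y$ ends in a fixed compact subinterval of $(0,\infty)$ with probability bounded below. For $\Gamma_0$ the same holds for $-\hat g$, which is Gaussian.

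### Reduction to one direction

**Lemma 2.** *Take a sequence of starting points $(q,h_q)$ with $\tau\to0$, unit vectors $e$ and points $\bar Y$. Set*

$$y_\sigma=\frac{e\cdot(Y_{1-\sigma\tau}-\bar Y)}{\sqrt\tau},\qquad g_\sigma=\frac{\lambda(q)\,e\cdot F_{1-\sigma\tau}}{\sqrt\tau}.$$

*Suppose that $y_1,g_1$ are bounded, and that the distance from $(y_0,g_0)$ to $\Gamma\in\{\Gamma_+,\Gamma_0\}$ tends to zero in probability. Let $(\hat y,\hat g)$ solve the scalar problem for $\Gamma$, started at $y_1+g_1$ and driven by the rescaled motion $e\cdot B$. Then $\sup_\sigma(|y_\sigma-\hat y_\sigma|+|g_\sigma-\hat g_\sigma|)\to0$ in $L^2$.*

*Proof.* By (S2), $dy+\ell\,dg=d\hat B$. The differences $\tilde y=y-\hat y$ and $\tilde g=g-\hat g$ therefore satisfy

$$\tilde y_1=-\tilde g_1,\qquad d\tilde y=-\ell\,d\tilde g-(\ell-\sigma^c)\,d\hat g .$$

It follows that

$$\mathbb E[\tilde y_0\tilde g_0]=-\tilde g_1^2-\mathbb E\int\ell\,d\langle\tilde g\rangle-\mathbb E\int(\ell-\sigma^c)\,d\langle\hat g,\tilde g\rangle .$$

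The last term is at most $\int_0^1|\ell-\sigma^c|\,\sigma^{-c}(\sigma^{-c}+\ell^{-1})\,d\sigma$ in absolute value. This tends to zero by dominated convergence, since $2c<1$.

The left side is at least $-o(1)$. To see this, replace $(y_0,g_0)$ by its nearest point on $\Gamma$. Monotonicity of $\Gamma$ makes the product nonnegative. The replacement costs $o(1)$, because all fourth moments are bounded by (S4).

Thus $\tilde g_1\to0$ and $\mathbb E\int\ell\,d\langle\tilde g\rangle\to0$. The density of $\langle\tilde g\rangle$ is dominated by the integrable function $C\sigma^{-2c-2\eta}$, and $\ell$ is bounded below away from $\sigma=0$. So the total quadratic variation of $\tilde g$ tends to zero in mean. The equation for $d\tilde y$ gives the same for $\tilde y$. Doob's inequality finishes the proof. ∎

The lemma applies to arbitrary sequences, so its conclusion is uniform over any family of starting points on which its hypotheses hold uniformly.

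## 3. Force and gap distributions at the jamming transition

We prove Theorem 1. Let $\tau_k=e^{-k}$, and let $t_k=\delta(h_q)/\sqrt\tau$ at $\tau=\tau_k$.

Suppose $|t_k|\le L$. Take $\bar Y$ to be a nearest boundary point to $h_q$, and $e$ the inward normal there. Then $y_1+g_1=t_k$, and both terms are bounded by (S3). At the terminal time, convexity gives $y_0\ge0$. If $f=0$, then $g_0=0$. If $f>0$, then $Y\in\partial\mathcal R$, and (S1) and (S4) give $y_0=o(1)$ and $g_0\le0$ with probability tending to one.

Lemma 2 therefore applies with $\Gamma_+$. Together with (S1) and the continuity of the normal, it shows that

$$\Big(t_{k+1},\ \frac{\delta(Y)}{\sqrt\tau},\ \frac{\lambda|F|}{\sqrt\tau}\Big)-\big(\hat t,\ \hat y_0,\ -\hat g_0\big)\to0\tag{S8}$$

in probability, uniformly for $|t_k|\le L$. Here $\hat t$ is the scalar diffusion after unit time.

### Lower bound on the boundary layer

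Let $\psi_L$ be the positive Dirichlet ground state of $-\mathcal L$ on $[-L,L]$, extended by zero. Its eigenvalue $\mu_L$ decreases to $\mu$ as $L\to\infty$.

The diffusion killed at $\pm L$ multiplies $\psi_L$ by $e^{-\mu_L}$ in unit time. Paths that leave the interval and return add a continuous, strictly positive amount on the closed interval. By (S8), for large $k$,

$$\mathbb E_q\psi_L(t_{k+1})\ge e^{-\mu_L}\psi_L(t_k).$$

Iterating gives

$$\mathbb P(|t_k|\le L)\ge C_L^{-1}\tau_k^{\mu_L}.\tag{S9}$$

### Upper bound on the boundary layer

Let $\psi_\infty>0$ be the ground state on the whole line. The function $e^V\psi_\infty$ is in $H^1$ and hence bounded, so $\psi_\infty$ has Gaussian decay.

Put $\omega=(1+t^2)^{-n/2}$ with $n\epsilon\ge2$. Outside a compact set, $\mathcal L\omega\le-\mu\omega$. Given $\eta>0$, we can therefore choose $\eta'>0$ so that $\psi=\psi_\infty+\eta'\omega$ obeys $\mathcal L\psi\le-(\mu-\eta)\psi$ everywhere. By (S8), for any fixed $L$ and large $k$,

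$$\mathbb E_q\psi(t_{k+1})\le e^{-(\mu-2\eta)}\psi(t_k)\qquad\text{when }|t_k|\le L.\tag{S10}$$

For large $|t_k|$, let $h'$ and $\lambda'$ be the values at step $k+1$. By (S3) and (S4),

$$h'=\pi(h)+\frac{\lambda'}{\lambda}\big(h-\pi(h)\big)+O(\sqrt\tau\,\zeta).$$

Since $\delta$ is 1-Lipschitz and $\lambda'/\lambda\to e^{-c}$, we get $|t_{k+1}|\ge e^{\epsilon/2}|t_k|-C\zeta$ for large $k$. Also $\psi\sim\eta'\omega$ at infinity. So, as $|t_k|\to\infty$, the ratio $\mathbb E_q\psi(t_{k+1})/\psi(t_k)$ has upper limit at most $e^{-n\epsilon/2}<e^{-\mu}$.

For $L$ large, (S10) thus holds for all $t_k$. Iterating gives

$$\mathbb E(1+|t_k|)^{-n}\le\tau_k^{\mu-o(1)}.\tag{S11}$$

### Exponents

By (S3) and (S4), the event $\{\Delta\le\sqrt\tau,\ f\le\sqrt\tau/\lambda\}$ forces $|t_k|\le C\zeta$. By (S11), its probability is at most $\tau_k^{\mu-o(1)}$. In particular,

$$\mathbb P(\Delta=f=0)=0.\tag{S12}$$

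Conversely, suppose $|t_k|\le L$. By (S8) and Sec. 2, each of the events $\Delta\asymp\sqrt\tau$ and $f\asymp\sqrt\tau/\lambda$ has conditional probability bounded below. Apply (S9) and let $L\to\infty$. Since $\sqrt\tau/\lambda=\tau^{\epsilon+o(1)}$, monotonicity in $s$ gives (6). ∎

The same estimates determine $W=\mathbb E[\mathbb E_qf\cdot\mathbb E_q\Delta]$. For $|t_k|\le L$, the product inside is at least a constant times $\tau/\lambda$. In general, (S3) and (S4) bound the two factors by $C(1+|t_k|)\sqrt\tau/\lambda$ and $C(1+|t_k|)\sqrt\tau$. One of them carries an additional factor $e^{-t_k^2/C}$, because a contact at $t_k>0$, or a gap at $t_k<0$, requires $\zeta\ge|t_k|/C$. Hence

$$W(\tau_k)=\tau_k^{\,1-c+\mu(c)+o(1)}.\tag{S13}$$

## 4. The sum rule

The scalar, scale-invariant form of the following computation is the identity of [4].

Differentiating (2) twice shows that $H/\lambda$ has drift $xH^2/\lambda^2$ along (3). By (S2),

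$$\Phi'=\frac{\alpha\,\mathbb E\,\mathrm{Tr}H^2-1}{\lambda^2}.$$

Therefore $T=(\alpha\,\mathbb E\,\mathrm{Tr}H-1)/\lambda$ satisfies $T'=x\Phi'$. Integrate by parts and use $\Phi\,dx=0$, which is (4). This gives $T=T_0+x\Phi$ with $T_0$ constant, and so

$$\frac{\alpha\,\mathbb E\,\mathrm{Tr}H(I-H)}{\lambda}=T-\lambda\Phi'=T_0-(\lambda\Phi)' .$$

By (S2), the left side is $\alpha$ times the mean covariation rate of $Y_q$ and $F_q$. By (A), $\Phi$ vanishes near $q=1$. Integrating from $q$ to $1$ gives

$$\alpha\,\mathbb E[DY\cdot DF]=T_0\,\tau+\lambda\Phi(q).$$

At $q=0$ we have $Y_0=-\lambda F_0$ and $\Phi(0)=\alpha|F_0|^2$. Hence $T_0=\alpha\,\mathbb E[Y\cdot F]$. Euler's identity $Y\cdot\nabla G=pG$ turns this into $T_0=\alpha pr\,\mathbb Ef$.

Finally, $f\Delta(Y)=0$ implies

$$\mathbb E[DY\cdot DF]=\mathbb E[f\,\nabla G(Y)\cdot(Y-Y')]=\mathbb E[f\Delta(Y')]+\mathbb E[f\mathcal B].$$

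This proves (8). By (4), $\mathbb Ef>0$. Also, $\Phi'=0$ on $[q_0,1)$ and (S2) give

$$\alpha\,\mathbb E|DB-DY|^2=\tau.\tag{S14}$$

We next evaluate these quantities at regular points. Fix a path with limit $(Y^\circ,f^\circ)$, and let $\mathbb E_q$ average over fresh continuations from $h_q$.

**Lemma 3.** *If $f^\circ>0$, the component of $DY$ along $\nabla G(Y^\circ)$ is $o(\sqrt\tau)$ in conditional $L^2$. If $\chi=0$, then also:*

*(a) When $\Delta(Y^\circ)>0$, we have $\mathbb E_q|DY-DB|^2=o(\tau)$ and $\mathbb E_q[f\mathcal B]=o(\tau)$.*

*(b) When $f^\circ>0$ and no coordinate of $Y^\circ$ vanishes, we have $\mathbb E_q|DY-\Pi\,DB|^2=o(\tau)$ and $\mathbb E_q[f\mathcal B]/\tau\to f^\circ\,\mathrm{Tr}\,\Pi\,\mathrm{Hess}\,G(Y^\circ)$.*

*Proof.* By (S4), a continuation stays in any fixed neighborhood of the limit, except on an event whose probability is smaller than every power of $\tau$. Such events are negligible in all the moments below.

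If $f^\circ>0$, the continuation ends on $G=r$. Thus $\nabla G(Y_q)\cdot DY$ equals a constant plus $o(|DY|)$. It has mean zero, so it is $o(\sqrt\tau)$ in $L^2$.

For any vector $e$ fixed at time $q$, (S2) gives $e\cdot(DB-DY)=\int\lambda\,d(e\cdot F)$. Therefore

$$\mathbb E_q\big[(e\cdot(DB-DY))^2\big]\le\lambda^2\,\mathbb E_q[(e\cdot F)^2].$$

In case (a), $F=0$ outside a negligible event, which gives both claims.

In case (b), take $e\perp\nabla G(Y_q)$. Since $G$ is $C^2$ near $Y^\circ$, we have $e\cdot F=O(f|DY|)$. The bound is then $O(\lambda^2\tau)=o(\tau)$. Together with the normal component, this proves the first claim. It follows that $(Y'-Y)/\sqrt\tau$ converges in $L^2$ distance to a centered Gaussian vector with covariance $2\Pi$. A Taylor expansion of $\mathcal B$ gives the second claim. ∎

Since $f\mathcal B\ge0$, Fatou's lemma gives

$$\liminf_{\tau\to0}Q/\tau\ge\mathcal K\qquad\text{when }\chi=0.\tag{S15}$$

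## 5. Singular domain

Near $h^1=0$, the relevant dimensionless coupling is

$$\Lambda=\lambda\,\tau^{p/2-1}=\tau^{\,c+p/2-1+o(1)} .$$

### Pinning

**Lemma 4.** *Suppose $c<1-p/2$. Put $\nu=1$ for the even activation and $\nu=\mu(c)/\epsilon$ for the rectified one. If $\nu<(2-p)/(p-1)$, then $\mathcal K=\infty$.*

*Proof.* Choose $Y_*\in\partial\mathcal R$ with first coordinate zero and all other coordinates positive. Let $F_*=\nabla G(Y_*)$, and let $\mathcal N_\rho$ be the ball of radius $\rho$ about $(Y_*,F_*)$. Fix $\rho$ so small that, for terminal pairs in $\mathcal N_{3\rho}$, we have $f\asymp1$, $\Pi_{11}\ge\frac12$, and $Y^i>0$ for $i\ge2$. In this proof, set $t_k=-h_q^1/\sqrt\tau$ at $\tau=\tau_k$.

*One step.* Suppose $(Y_q,F_q)\in\mathcal N_{2\rho}$ and $|t_k|\le L$. We apply Lemma 2 with $e=(-1,0,\dots,0)$ and $\bar Y=0$.

The first components of $\pi(h)$ and $h-\pi(h)$ never have opposite signs, so each is at most $|h^1|$ in size. By (S3), $y_1$ and $g_1$ are bounded. The terminal condition $F^1=f\varphi'(Y^1)$ becomes

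$$g_0=-\Lambda f\,\varphi'(-y_0),\qquad \Lambda\to\infty .$$

Here $g_0$ is tight, and $f\asymp1$ with probability tending to one.

For the even activation this forces $y_0\to0$, so Lemma 2 applies with $\Gamma_0$. For the rectified activation, either $y_0\ge0$ and $g_0=0$, or $g_0<0$ and $y_0\to0$. Lemma 2 then applies with $\Gamma_+$. In both cases the lowest eigenvalue of the scalar problem is $\nu\epsilon$.

*Iteration.* Repeat the proof of (S9) with the Dirichlet ground state of this scalar problem. At step $k$, also require that $(Y_q,F_q)$ move by at most $\tau_k^{\epsilon/2}$. By (S4), this requirement fails with probability tending to zero uniformly. The strict margin in the one-step inequality absorbs that loss.

The allowed displacements are summable. By (S5), we can start with positive probability from $\mathcal N_\rho$ with $|t_k|\le1<L$, at a step so late that their sum is below $\rho$. Thus for every $\eta>0$ there is $L$ such that

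$$\mathbb P\big(|t_k|\le L,\ (Y_q,F_q)\in\mathcal N_{2\rho}\big)\ge C^{-1}\tau_k^{\nu\epsilon+\eta}.$$

*Divergence.* Put $s_k=\sqrt\tau/\lambda=\tau_k^{\epsilon+o(1)}$. On the event just estimated, Lemma 2 and Sec. 2 show that, with conditional probability bounded below, $(Y,F)\in\mathcal N_{3\rho}$ and $F^1$ is positive and of order $s_k$. Then

$$Y^1\asymp s_k^{1/(p-1)},\qquad f\,\mathrm{Tr}\,\Pi\,\mathrm{Hess}\,G\ge\tfrac12f\varphi''(Y^1)\asymp s_k^{-(2-p)/(p-1)} .$$

No coordinate of $Y$ vanishes on this event. Hence, for every large $k$,

$$\mathcal K\ge s_k^{\,\nu-(2-p)/(p-1)+\eta/\epsilon+o(1)} .$$

For small $\eta$ the exponent is negative, so $\mathcal K=\infty$. ∎

### Absence of pinning

**Lemma 5.** *Suppose $c>\max(0,1-p/2)$. Then $\mathbb E|Y^i|^{-\beta}<\infty$ for every $0<\beta<1$. Moreover $\mathcal K<\infty$ and $Q/\tau\to\mathcal K$.*

*Proof.* Since $c>0$, we have $\chi=0$ and $x=\tau^{c-1+o(1)}$. Let $\bar p=\min(p,2)$. On $\mathcal R$, $|\varphi'(y)|\le C|y|^{\bar p-1}$. As in the previous proof, $|Y_q^i|\le|h_q^i|+C\sqrt\tau$. Using $F_q^i=\mathbb E_q[f\varphi'(Y^i)]$ and (S4), we obtain

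$$|F_q^i|\le C(1+|F_q|)\big(|h_q^i|+\sqrt\tau\big)^{\bar p-1}.$$

Let $\Psi(q,h)=\mathbb E|h+\sqrt\tau Z|^{-\beta}$, with $Z$ standard normal. This function solves the backward heat equation and satisfies

$$\Psi\asymp(|h|+\sqrt\tau)^{-\beta},\qquad |\partial_h\Psi|\le\frac{C\,\Psi}{|h|+\sqrt\tau}.$$

Itô's formula and (3) give, for small $\tau$,

$$\frac d{dq}\mathbb E\Psi(q,h_q^i)\le Cx\,\tau^{\bar p/2-1}\,\mathbb E\big[(1+|F_q|)\Psi\big]\le Cx\,\tau^{\bar p/2-1}\ln\frac1\tau\;(1+\mathbb E\Psi).$$

In the last step we split at $|F_q|=\ln(1/\tau)$, and used the Gaussian tail of $F_q$ together with $\Psi\le C\tau^{-\beta/2}$.

The coefficient is $\tau^{c+\bar p/2-2+o(1)}$, which is integrable by hypothesis. Gronwall's inequality bounds $\mathbb E\Psi$ uniformly in $q$. Since $h_q\to Y$, Fatou's lemma gives the negative moments. In particular, almost surely no coordinate of $Y$ vanishes.

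Integrating $\varphi''$ along the segment from $Y^i$ to $Y'^i$ gives

$$\mathcal B\le C\,|Y'-Y|^2\sum_i|Y^i|^{\bar p-2}.$$

Here $2-\bar p<1$, while $f$ and $|Y'-Y|/\sqrt\tau$ have bounded moments of all orders. By Hölder's inequality, $f\mathcal B/\tau$ is bounded in $L^{1+\eta}$ for some $\eta>0$. Its conditional expectations are thus uniformly integrable. By (S12), cases (a) and (b) of Lemma 3 cover almost every path. Hence $Q/\tau\to\mathcal K<\infty$. ∎

### Proof of Theorem 2

Let $c=c_*$. If $p>p_*$, Lemma 5 applies.

If $p<p_*$, then $c_*<1-p/2$. The function $(2-p)/(p-1)$ is decreasing, so

$$\frac{2-p}{p-1}>\frac{2-p_*}{p_*-1}=\frac{2c_*}{1-2c_*}=\frac{\mu(c_*)}{\frac12-c_*}>1 .$$

Lemma 4 therefore applies to both activations. ∎

## 6. Classification of the solutions

We prove Theorem 3. By (8), $W\le C\tau$. Equation (S13) then gives $\mu(c)\ge c$, and Sec. 7 gives $c\le c_*$. If $\chi=0$, then (8) and (S15) give $\mathcal K\le pr\,\mathbb Ef$.

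### The case $\chi>0$

Here $c=0$, so (6) and (S6) give $\gamma=\theta=0$. By (S2),

$$DY+\chi\,DF=DB-\int(\lambda-\chi)\,dF=DB+o(\sqrt\tau)\quad\text{in }L^2 .$$

Also $Y=\pi(Y+\chi F)$. Near a contact whose coordinates are all positive, $\pi$ is $C^1$. Its derivative $J$ vanishes on the normal and equals $(I+\chi f\,\Pi\,\mathrm{Hess}\,G\,\Pi)^{-1}$ on the tangent plane. Along paths ending at such a contact,

$$\mathbb E_q|DB-DY|^2/\tau\to\mathrm{Tr}(I-J)^2>1,$$

because $K\ge2$ and $\mathrm{Hess}\,G$ is positive definite there. These paths have positive probability, by (S5). At every other contact the lower limit is at least one, by the first statement of Lemma 3. Fatou's lemma in (S14) yields $z<1$.

### Statement 1

Let $p<p_*$. If $c=c_*$, then $\chi=0$ and $\mathcal K$ is finite, which contradicts Theorem 2.

Now suppose $\chi=0$, with any $c$. We have $c\le c_*<1-p/2$. For the even activation, $\nu=1<(2-p)/(p-1)$ because $p<3/2$. For the rectified activation, (S6) gives $\nu\le1/(1-2c_*)=1/\gamma_*$. This is below $(2-p)/(p-1)$ when $p<1+\gamma_*/(1+\gamma_*)$. In either case Lemma 4 gives $\mathcal K=\infty$, a contradiction.

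### Statement 2

By Lemmas 3 and 5 and (S12), $\mathbb E_q|DB-DY|^2/\tau$ tends almost surely to the indicator of a contact. It is bounded by $K$, so (S14) gives $z=1$.

By (8) and Lemma 5, $W/\tau\to pr\,\mathbb Ef-\mathcal K$. If this limit is positive, (S13) gives $\mu(c)=c$.

### Statement 3

For $p\ge2$ we have $\varphi''\le p(p-1)r^{1-2/p}$ on $\mathcal R$. Also $\mathbb E_q|Y'-Y|^2\le2K\tau$, and $\mathbb E_qf\to f$ in $L^2$. Therefore

$$\limsup_{\tau\to0}Q/\tau\le Kp(p-1)\,r^{1-2/p}\,\mathbb Ef<pr\,\mathbb Ef .$$

By (8), $W\asymp\tau$. Equation (S13) gives $c=c_*$, and statement 2 gives $z=1$. ∎

## 7. Determination of $\kappa$

It remains to check that $\mu(c)-c$ changes sign only at $c_*$. We show that $\mu$ is nonincreasing. This is an auxiliary fact, obtained by standard comparison arguments. By (S6), it suffices to compare $0<c_1<c_2<\frac12$.

### Shape of the profile

By (S7), $e^{2V}H'$ is strictly decreasing. If $H'(t_0)\ge0$, then $H\le H(t_0)<1$ for all $t<t_0$. This contradicts $M=-t+O(1)$ at $-\infty$. Hence $H$ decreases strictly from $1$ to $0$.

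Equation (5) reads $-H'=2\epsilon M+2bH$. For $t>0$ it gives $-H'\ge tH$, and so $M=\int_t^\infty H\le H/t$. Substituting back gives $-H'/H=t+O(1/t)$. Thus

$$\ln H=-t^2/2+O(\ln t),\qquad b=t/2+o(1)\qquad(t\to\infty).$$

### Comparison of slopes

Put $m=cH$ and $w=b'=\frac12-m$, and regard $m$ as a function of $b$. Equation (S7) becomes

$$\tfrac12w^2m_{bb}-\tfrac12w\,m_b^2+b\,w\,m_b+m(c-m)=0.\tag{S16}$$

Let $\beta_j(m)$ be the inverse function for $c=c_j$. Consider $\beta_1-\beta_2$ on $(0,c_1)$. It tends to $-\infty$ as $m\to c_1$. It tends to $0$ as $m\to0$, because both functions equal $\frac12\sqrt{2\ln(1/m)}+o(1)$.

Suppose it has a positive maximum. There the two profiles have equal $m$, $w$ and $m_b<0$, and $m_{1,bb}\le m_{2,bb}$. Subtracting the two equations (S16) gives

$$0=\tfrac12w^2(m_{1,bb}-m_{2,bb})+(\beta_1-\beta_2)\,w\,m_b+m(c_1-c_2)<0,$$

which is impossible. Hence $\beta_1\le\beta_2$. Equivalently, $w_2\le w_1$ at equal values of $b$.

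### Comparison of eigenvalues

The operator $\mathcal H=\frac12(\partial+b)(-\partial+b)$ is strictly positive. It has the same nonzero spectrum as $\frac12(-\partial+b)(\partial+b)$. So $\mu$ is the spectral gap of the probability density proportional to $e^{-2V}$.

Let $\mathcal I(v)$ be this density as a function of its distribution function $v\in(0,1)$. Then

$$\mu=\inf_g\frac{\frac12\int_0^1\mathcal I^2g'^2\,dv}{\mathrm{Var}\,g},\qquad \mathcal I'=-2b,\qquad \mathcal I\,\mathcal I''=-2w,$$

and $\mathcal I$ vanishes at both endpoints. At a positive maximum of $\mathcal I_2-\mathcal I_1$, the two values of $b$ would agree and $w_2/\mathcal I_2\ge w_1/\mathcal I_1$. This would imply $w_2>w_1$, which we have excluded. Therefore $\mathcal I_2\le\mathcal I_1$, and $\mu(c_2)\le\mu(c_1)$. ∎
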